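\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[a4paper,textwidth=14cm,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem*{conjecture}{Centroaffine Bernstein conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[2]{\smallskip\emph{{\bf Step #1}: #2}\smallskip}

\begin{document}
\title[Rigidity in the centroaffine Bernstein problem]
{Classification and rigidity in the centroaffine Bernstein problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

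\begin{abstract}
Xing, Sun and Xu disproved the centroaffine Bernstein conjecture by two families of examples,
one of which has a flat and complete centroaffine metric. We classify all hyperbolic centroaffine
extremal hypersurfaces with a flat complete metric, in every dimension and with no growth
assumption: they are balanced Calabi compositions of points and plane curves. For $n\ge3$ we show
that flatness follows from nonnegative Ricci curvature, Euclidean volume growth and quadratic
curvature decay. Within this class the counterexamples form $\lfloor(n-1)/2\rfloor$ explicit
families, each depending on $n-1$ parameters. Finally, we prove the conjecture in every dimension,
under either completeness condition, when the Tchebychev vector field is bounded.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

A Bernstein problem asks whether the complete solutions of a geometric variational problem belong
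to a short explicit list. For affine maximal surfaces the list consists of the elliptic paraboloid,
by Trudinger--Wang \cite{TW00} for entire graphs and by Li--Jia \cite{LJ01} for complete Blaschke
metrics. In centroaffine geometry the corresponding equation, due to Wang \cite{Wan94}, says that
the Tchebychev vector field $T$ is divergence free. Its locally strongly convex solutions are the
\emph{centroaffine extremal hypersurfaces}. The basic hyperbolic solutions form \emph{Wang's class}
\begin{equation}\label{eqn:wang}
x_1^{\alpha_1}\cdots x_{n+1}^{\alpha_{n+1}}=1,\ \ \alpha_1,\ldots,\alpha_{n+1}>0.
\end{equation}
Li--Li--Simon proposed the following characterization of this class.

\begin{conjecture}[\cite{LLS04}]
Suppose that a hyperbolic centroaffine extremal hypersurface $F:M^n\to\R^{n+1}$, $n\ge2$, is
Euclidean complete or has a complete centroaffine metric $h$. If $\Ric_h\ge0$, then $F(M)$ is
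centroaffinely equivalent to a member of Wang's class.
\end{conjecture}

For complete $h$, the conjecture was verified by Liu--Wang \cite{LW95} when $n=2$ and $h$ is flat,
and by Li--Li--Simon \cite{LLS04} when $|T|$ is constant, or when $n=2$ and $|T|$ is bounded.
Tchebychev hypersurfaces were treated in \cite{STV08}, and complete extremal surfaces of negative
curvature were found in \cite{SXX26}. Recently Xing--Sun--Xu \cite{XSX26} showed that the
conjecture is false. For $n\ge2$ they constructed Euclidean complete counterexamples $G_n$ with
incomplete $h$, and for $n\ge3$ counterexamples $F_n$ with flat complete $h$.

This leaves two questions: what are all the complete counterexamples, and how much of the
conjecture survives? Our answers involve the following hypersurfaces, which are iterated Calabi
compositions of the kind studied in \cite{LW91,LLS04,XSX26}.

\begin{example}\label{exa:1.1}
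For $a\ne0$ let $\gamma_a:\R\to\R^2$ be the solution of
\[
\gamma''=as\,\gamma'+\gamma,\ \ \gamma(0)=(1,0),\ \ \gamma'(0)=(0,1).
\]
Let $0\le k\le(n+1)/2$ and $N=n+1-k$. Choose $a_1,\ldots,a_k\ne0$ and $p_1,\ldots,p_N>0$ with
$\sum p_\alpha=1$, and put $\Pi_p=\{y\in\R^N:\sum p_\alpha y_\alpha=0\}$. Define
$F_{p,a}:\Pi_p\times\R^k\to\R^{n+1}$ by
\begin{equation}\label{eqn:model}
F_{p,a}(y,s)=\bigl(e^{y_1}\gamma_{a_1}(s_1),\ldots,e^{y_k}\gamma_{a_k}(s_k),
e^{y_{k+1}},\ldots,e^{y_N}\bigr).
\end{equation}
We call $F_{p,a}$ \emph{balanced} if $\sum_{i=1}^k a_i/p_i=0$. The case $k=0$ is Wang's class.
\end{example}

\begin{theorem}\label{thm:1.1}
A hyperbolic centroaffine hypersurface $F:M^n\to\R^{n+1}$, $n\ge2$, is extremal with a flat complete
centroaffine metric if and only if it is centroaffinely equivalent to a balanced $F_{p,a}$.
Every such hypersurface is properly embedded, and hence Euclidean complete.
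\end{theorem}

\begin{remark}\label{rem:1.1}
A balanced $F_{p,a}$ cannot have $k=1$. For $n=2$ we therefore recover the theorem of Liu--Wang.
The hypersurface $F_n$ of \cite{XSX26} is one member of the family with $k=2$.
\end{remark}

No further examples appear when flatness is relaxed to conical behaviour at infinity. Fix $o\in M$,
let $r$ be the $h$-distance from $o$, and let $B_R=\{r<R\}$. We consider the conditions
\begin{equation}\label{eqn:AC}
\liminf_{R\to\infty}R^{-n}\operatorname{vol}(B_R)>0,\ \ \sup_M r^2|\Rm|<\infty.
\end{equation}
Neither constant is assumed to be close to its Euclidean value, and no condition is put on $T$.

\begin{theorem}\label{thm:1.2}
Let $F:M^n\to\R^{n+1}$, $n\ge3$, be a hyperbolic centroaffine extremal hypersurface whose
centroaffine metric is complete, has nonnegative Ricci curvature and satisfies \eqref{eqn:AC}.
Then the metric is flat, and $F$ is centroaffinely equivalent to a balanced $F_{p,a}$.
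\end{theorem}

Our third result needs no asymptotic condition on the metric. It extends the two theorems of
Li--Li--Simon quoted above to bounded $T$ in all dimensions, and to both kinds of completeness.

\begin{theorem}\label{thm:1.3}
Let $F:M^n\to\R^{n+1}$, $n\ge2$, satisfy the hypotheses of the centroaffine Bernstein conjecture.
Then $F(M)$ is centroaffinely equivalent to a member of Wang's class if and only if $|T|$ is bounded.
\end{theorem}

Thus $T$ is unbounded on every counterexample. Under \eqref{eqn:AC} we obtain a full list.

\begin{corollary}\label{cor:1.1}
For $n\ge3$, the counterexamples whose centroaffine metric is complete and satisfies \eqref{eqn:AC}
are exactly the balanced $F_{p,a}$ with $2\le k\le(n+1)/2$. Up to centroaffine equivalence, each $k$
gives a family with $n-1$ parameters, and $\max_{\bar B_R}|T|$ grows linearly in $R$. For $n=3$ they are
\[
\bigl(e^{(1-p)t}\gamma_{pc}(s_1),\,e^{-pt}\gamma_{-(1-p)c}(s_2)\bigr),\ \ 0<p<1,\ c>0,
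\]
and $F_3$ corresponds to $(p,c)=(\tfrac12,2)$.
\end{corollary}

These results suggest a corrected conjecture: completeness of $h$ and $\Ric_h\ge0$ should by
themselves force $F$ to be a balanced $F_{p,a}$. We do not prove this. Our arguments leave open the
case where $T$ is unbounded and \eqref{eqn:AC} fails, and they give nothing new for surfaces with
complete $h$.

The paper is organized as follows. Section \ref{sect:2} collects the structure equations and the
Riemannian tools. Section \ref{sect:3} proves Theorem \ref{thm:1.1} by means of a Liouville theorem
for biharmonic functions. Section \ref{sect:4} proves Theorem \ref{thm:1.3} by finding lines in a
tangent cone at infinity. Section \ref{sect:5} combines these results with two rescaling arguments
to prove Theorem \ref{thm:1.2} and Corollary \ref{cor:1.1}.

\section{Preliminaries}\label{sect:2}

All manifolds are connected. Norms, gradients and balls refer to $h$ unless another metric is
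specified. We write $\nabla$ for the Levi-Civita connection, which is $\widehat\nabla$ in \cite{XSX26}.

\subsection{Structure equations of hyperbolic centroaffine hypersurfaces}\label{sect:2.1}~

\vskip1mm
We use the following formulas from \cite{LLS04,XSX26}. The centroaffine metric $h$ and the
difference tensor $K$ are determined by the Gauss formula
\begin{equation}\label{eqn:GF}
\nabla^2F(X,Y)=F_*(K_XY)+h(X,Y)F.
\end{equation}
We identify $K$ with the symmetric cubic form $\langle K_XY,Z\rangle$. The Codazzi equation says
that $\nabla K$ is totally symmetric. With $(X\wedge Y)Z=\langle Y,Z\rangle X-\langle X,Z\rangle Y$,
the Gauss equation is
\begin{equation}\label{eqn:G}
R(X,Y)=-X\wedge Y-[K_X,K_Y].
\end{equation}
Let $\psi$ be the Tchebychev function, and set $u=-\frac12\log\psi$ and $P=\nabla^2u$. Then
\[
\tr K=nT=\nabla u,\ \ \dv K=P,
\]
and $F$ is extremal if and only if $\Delta u=0$. By \eqref{eqn:G}, the Ricci tensor and the scalar
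curvature $S$ are
\begin{equation}\label{eqn:Ric}
\Ric(X,X)=|K_X|^2-K(X,X,\nabla u)-(n-1)|X|^2,\ \ S=|K|^2-|\nabla u|^2-n(n-1).
\end{equation}
The Codazzi equation and the Ricci identity give $\Delta K=\nabla P+\Rm*K$. As in Calabi
\cite{Cal72}, pairing with $K$ yields, in an orthonormal frame,
\[
\tfrac12\Delta|K|^2=|\nabla K|^2+\langle K,\nabla P\rangle+\sum R_{im}K_{ijk}K_{mjk}
-\sum_{i,j}\langle R(e_i,e_j),[K_{e_i},K_{e_j}]\rangle.
\]
By \eqref{eqn:G}, the last term together with its sign equals $|\Rm|^2+2S$. Hence, if $F$ is extremal
and $\Ric\ge0$, this identity and the Bochner formula give
\begin{equation}\label{eqn:B}
\tfrac12\Delta|K|^2\ge|\nabla K|^2+\langle K,\nabla P\rangle+|\Rm|^2+2S,\ \
\tfrac12\Delta|\nabla u|^2\ge|P|^2.
\end{equation}

For a symmetric cubic form $A$ on a Euclidean space $V$ and $x\in V$, define a symmetric operator
on $\R\oplus V$ by
\[
\widehat A_x(c,y)=(\langle x,y\rangle,\,cx+A_xy).
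\]
We call $A$ \emph{commuting} if all $[A_x,A_y]$ vanish. A unit vector $e$ is \emph{principal} if
$A_e=\lambda\,e\otimes e$ with $\lambda\ne0$. We give $\Pi_p$ the inner product
$\sum p_\alpha x_\alpha y_\alpha$. The next lemma is the linear algebra behind the classification
of canonical hypersurfaces \cite{LW91}.

\begin{lemma}\label{lem:alg}
\begin{enumerate}
\item[$(1)$] If $A$ is commuting, then $A=\sum\lambda_ie_i^3$ in some orthonormal basis. The
principal vectors are the $\pm e_i$ with $\lambda_i\ne0$.
\item[$(2)$] If $[A_x,A_y]=-x\wedge y$ for all $x,y$, then $V$ is isometric to some $\Pi_p$ in such a way
that $A(x,y,z)=\sum p_\alpha x_\alpha y_\alpha z_\alpha$ and the eigenvalues of $\widehat A_x$ are
the $x_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), diagonalize the $A_x$ simultaneously and use the symmetry of $A$. The operator
$A_e=\sum\lambda_i\langle e,e_i\rangle e_i\otimes e_i$ is a nonzero multiple of $e\otimes e$ only
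if $e=\pm e_i$ and $\lambda_i\ne0$.

In (2), the operators $\widehat A_x$ commute. Let $\epsilon_\alpha$ be a joint orthonormal
eigenbasis, with eigenvalues $x_\alpha$, and write $(1,0)=\sum c_\alpha\epsilon_\alpha$. Then
$(0,x)=\widehat A_x(1,0)=\sum c_\alpha x_\alpha\epsilon_\alpha$. These vectors and $(1,0)$ span
$\R\oplus V$, so every $c_\alpha$ is nonzero. All the assertions follow with $p_\alpha=c_\alpha^2$.
\end{proof}

\subsection{Completeness and nonnegative Ricci curvature}\label{sect:2.2}~

\begin{lemma}\label{lem:top}
If $F$ is hyperbolic and $h$ is complete, then $F$ is injective and $M$ is diffeomorphic to $\R^n$.
\end{lemma}

\begin{proof}
Let $\widetilde M$ be the universal cover. The local diffeomorphism $\iota(t,q)=e^tF(q)$ induces a
flat affine structure on $\R\times\widetilde M$. By \eqref{eqn:GF}, the Hessian of $-t$ in this
structure is the complete metric $dt^2+h$. By Shima--Yagi \cite{SY97}, the developing map of a
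simply connected complete Hessian manifold is a diffeomorphism onto a convex domain. Thus $\iota$ is
injective, $\widetilde M=M$, and $M$ is the space of rays of an open convex cone not containing $0$.
\end{proof}

Let $(M^n,h)$ be complete and noncompact with $\Ric\ge0$. A \emph{tangent cone at infinity} is a
pointed Gromov--Hausdorff limit of $(M,R_j^{-2}h,o)$ with $R_j\to\infty$. Besides volume comparison
we use the following facts, in which $C=C(n)$.
\begin{enumerate}
\item[(A)] If $\phi\in C^2(M)$ is bounded below, there are points along which $\phi\to\inf\phi$,
$|\nabla\phi|\to0$ and $\liminf\Delta\phi\ge0$ \cite{Yau75}.
\item[(B)] One has $\fint_{B_R}|f-\fint_{B_R}f|\le CR\fint_{B_R}|\nabla f|$ \cite{Bus82}. If $f$ is bounded
and subharmonic, then $\fint_{B_R}f\to\sup f$ as $R\to\infty$ \cite{Li86}.
\item[(C)] There are functions $0\le\phi_R\le1$, supported in $B_{2R}$ and equal to $1$ on $B_R$, with
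$R|\nabla\phi_R|+R^2|\Delta\phi_R|\le C$. For $f\ge0$, the segment inequality
$\int_{B_R\times B_R}\inf_\sigma\int_\sigma f\le CR\operatorname{vol}(B_R)\int_{B_{2R}}f$ holds,
where $\sigma$ runs over the minimizing geodesics joining the two points \cite{CC96}.
\item[(D)] Every tangent cone at infinity has dimension at most $n$ and splits as $\R^m\times Z'$,
where $Z'$ contains no line \cite{CC96}. If one of these cones is $\R^n$, then $M$ is isometric
to $\R^n$ \cite{Col97}.
\end{enumerate}

\section{The flat case}\label{sect:3}

\subsection{The hypersurfaces in Example \ref{exa:1.1}}\label{sect:3.1}~

\vskip1mm
Let $w_\alpha\in\Pi_p$ be the vector dual to $y\mapsto y_\alpha$. Its components are
$\delta_{\alpha\beta}/p_\alpha-1$. Put $x_i=\sqrt{p_i}\,s_i$, $c_i=a_i/p_i$ and
$\partial_i=\partial/\partial x_i$.

\begin{proposition}\label{pro:model}
The map $F_{p,a}$ is a properly embedded hyperbolic centroaffine hypersurface with
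\begin{equation}\label{eqn:inv}
h=\sum p_\alpha\,dy_\alpha^2+\sum dx_i^2,\ \ \nabla K=\sum c_i\,dx_i^4,\ \ P=\sum c_i\,dx_i^2.
\end{equation}
It is extremal if and only if it is balanced. Its centroaffine equivalence class determines the
pairs $(p_i,a_i)$, $i\le k$, and the numbers $p_\alpha$, $\alpha>k$, up to order.
\end{proposition}

\begin{proof}
Write $F=F_{p,a}=\sum E_\alpha$, where $E_\alpha$ is the $\alpha$-th block in \eqref{eqn:model}. Then
\begin{equation}\label{eqn:E}
E_\alpha=p_\alpha(F+\partial_{w_\alpha}F).
\end{equation}
Since $\gamma_a$ and $\gamma_a'$ are independent, $F$ and its first derivatives span $\R^{n+1}$.
For $Y,Z\in\Pi_p$ and $i\ne j$, differentiation gives
\begin{equation}\label{eqn:sys}
\begin{gathered}
\partial_Y\partial_ZF=\sum p_\alpha Y_\alpha Z_\alpha\,\partial_{w_\alpha}F+\langle Y,Z\rangle F,\ \
\partial_Y\partial_iF=Y_i\,\partial_iF,\\
\partial_i\partial_jF=0,\ \ \partial_i^2F=c_ix_i\,\partial_iF+\partial_{w_i}F+F.
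\end{gathered}
\end{equation}
Comparison with \eqref{eqn:GF} proves \eqref{eqn:inv}, and $\Delta u=\sum c_i$. The tensor $\nabla K$
determines the $c_i$ and the lines $\R\partial_i$. The restriction of $K$ to their orthogonal
complement determines the $w_\alpha$, by Lemma \ref{lem:alg}(2), and $w_i$ is the component of
$K_{\partial_i}\partial_i$ in $\Pi_p$. As $|w_\alpha|^2=1/p_\alpha-1$, the last assertion follows.

The first component $\varphi$ of $\gamma_a$ is even and satisfies
$(e^{-as^2/2}\varphi')'=e^{-as^2/2}\varphi$. Hence $\varphi\ge1$, and
$\varphi'(s)\ge e^{as^2/2}\int_0^se^{-at^2/2}dt\ge c/s$ for $s\ge1$, so $\varphi$ is proper.
A bound on $|F|$ thus bounds each $y_\alpha$ from above. It then bounds $y\in\Pi_p$, and finally $s$.
So $F$ is proper, and it is injective by Lemma \ref{lem:top}.
\end{proof}

\subsection{A Liouville theorem and homogeneous commuting forms}\label{sect:3.2}~

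\begin{lemma}\label{lem:liou}
Let $\Phi\in C^\infty(\R^n)$, and suppose that $u=\Delta\Phi$ is harmonic and that
$|\nabla^3\Phi|^2-|\nabla u|^2$ is constant. Then $\Phi$ is a polynomial.
\end{lemma}

\begin{proof}
In this proof put $a_m=|\nabla^m\Phi|^2$, $b_m=\langle\nabla^m\Phi,\nabla^mu\rangle$ and
$c_m=|\nabla^mu|^2$. Then
\[
\tfrac12\Delta a_m=a_{m+1}+b_m,\ \ \tfrac12\Delta b_m=b_{m+1}+\tfrac12c_m,\ \
\tfrac12\Delta c_m=c_{m+1}.
\]
Applying $(\frac12\Delta)^k$ to $a_3-c_1$, we get
\begin{equation}\label{eqn:rec}
a_{k+3}+kb_{k+2}+\bigl(\tfrac{k(k-1)}4-1\bigr)c_{k+1}=0,\ \ k\ge1.
\end{equation}
Let $\Phi_m$ and $u_m$ be the Taylor terms of degree $m$ at $0$. Then
$\Phi_m=H_m+|x|^2u_{m-2}/(2n+4m-8)$ with $H_m$ harmonic. For homogeneous polynomials of degree $m$
one has $\langle\nabla^mf,\nabla^mg\rangle=m!\,f(\partial)g$. So at the origin
\[
a_m=|\nabla^mH_m|^2+\tfrac{m(m-1)}{2n+4m-8}\,c_{m-2},\ \ b_m=\langle\nabla^mH_m,\nabla^mu_m\rangle.
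\]
With $\xi_k=|\nabla^{k+3}H_{k+3}|$ and $\eta_k=|\nabla^{k+1}u(0)|$, equation \eqref{eqn:rec} gives
\begin{equation}\label{eqn:rec2}
\xi_k^2+\theta_k\eta_k^2\le k\,\xi_{k-1}\eta_{k+1},\ \
\theta_k:=\tfrac{k(k-1)}4-1+\tfrac{(k+3)(k+2)}{2n+4k+4}\ge\tfrac{k^2}4-C_n.
\end{equation}
Put $\nu=4C_n+8$ and $\rho_k=L^{2k}k^{-\nu}(k!)^{-2}$, where $L>0$. The Taylor series of an entire
biharmonic function converges everywhere, so the series below converge for every $L$. There is a
$k_0$, independent of $L$, such that for $k\ge k_0$
\[
\frac{k^2\rho_k^2}{4\rho_{k-1}\rho_{k+1}}=\frac{(k+1)^2}4(1-k^{-2})^\nu\le\theta_{k+1}-1,
\]
because $\frac14(k+1)^2(1-(1-k^{-2})^\nu)\to C_n+2$. Therefore
\[
k\rho_k\xi_{k-1}\eta_{k+1}\le\rho_{k-1}\xi_{k-1}^2+(\theta_{k+1}-1)\rho_{k+1}\eta_{k+1}^2.
\]
Multiply \eqref{eqn:rec2} by $\rho_k$ and sum over $k>k_0$. After cancellation,
\[
\sum_{k\ge k_0+2}\rho_k\eta_k^2\le\rho_{k_0}\xi_{k_0}^2.
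\]
Letting $L\to\infty$ gives $\eta_k=0$ for $k\ge k_0+2$, so $u$ is a polynomial. Then the biharmonic
function $\Phi$ has polynomial growth, and it is a polynomial too.
\end{proof}

The next lemma is stated with low regularity for later use on tangent cones.

\begin{lemma}\label{lem:par}
On a manifold with a $C^1$ metric, let $X$ be a $C^1$ vector field with $\nabla X=\mathrm{id}$. Let $A$
be a commuting cubic form of class $C^1$ such that $\nabla A$ is totally symmetric and
$\nabla_XA=(\kappa-1)A$ for a constant $\kappa>0$. Then every principal vector extends locally to a
parallel field $e$ of principal vectors. The functions $x=\langle X,e\rangle$ and $\lambda=A(e,e,e)$ satisfy
\begin{equation}\label{eqn:par}
\nabla x=e,\ \ x\nabla\lambda=(\kappa-1)\lambda e.
\end{equation}
\end{lemma}

\begin{proof}
A principal vector is a nondegenerate critical point of $v\mapsto A(v,v,v)$ on the unit sphere. By
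the implicit function theorem it extends to a $C^1$ field $e$ of critical points, which are locally
unique. By Lemma \ref{lem:alg}(1) and the compactness of $O(n)$, every nearby commuting form has a
nearby principal vector. Hence $e$ is principal near the given point.

Put $B=A_X$ and $b=\lambda x$, so that $Be=be$. The hypotheses give $\nabla_YB=\kappa A_Y$.
Differentiating $Be=be$ and separating the component along $e$, we obtain
\begin{equation}\label{eqn:b}
\nabla b=\kappa\lambda e\ne0,\ \ (B-b)\nabla_Ye=0.
\end{equation}
Suppose that $\nabla e\ne0$ on an open set. Then $b$ is a multiple eigenvalue of $B$ there. Shrink the
set so that $b\ne0$ and the number of principal lines is constant on it. It is then covered by finitely
many closed sets $\{b=b'\}$, where $b'$ belongs to a principal field $e'\perp e$. By \eqref{eqn:b},
$\nabla(b-b')\ne0$, so these sets are nowhere dense. This is a contradiction. Thus $\nabla e=0$,
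and \eqref{eqn:par} follows from \eqref{eqn:b}.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:1.1}}\label{sect:3.3}~

\vskip1mm
In view of Proposition \ref{pro:model}, it remains to identify an extremal $F$ with flat complete
$h$. By Lemma \ref{lem:top}, $(M,h)=\R^n$.

\step{1}{The tensor $K$ is an affine function of position.}

The Codazzi equation gives $K=\nabla^3\Phi$, and we may arrange that $\Delta\Phi=u$. By
\eqref{eqn:Ric} and Lemma \ref{lem:liou}, $K$ is a polynomial. Let $A$ be its leading homogeneous
part, of degree $\kappa-1$, and suppose that $\kappa\ge2$. By \eqref{eqn:G}, $A$ is commuting. Apply
Lemma \ref{lem:par} to $A$ and the position vector, near a point where the number $k$ of principal
lines is maximal. We find constant orthonormal vectors $e_i$ and constants $c_i\ne0$ with
$A=\sum_{i\le k}c_ix_i^{\kappa-1}e_i^3$. This polynomial identity holds everywhere. The equation
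$\Delta u=0$ gives $\sum c_ix_i^{\kappa-2}=0$, so $\kappa=2$. Allowing $k=0$, we have in all cases
\[
K=K^0+\sum_{i\le k}c_ix_ie_i^3,\ \ \sum c_i=0,
\]
where $K^0$ is constant.

\step{2}{The form of $K^0$.}

For $i\le k$ and $Y\perp e_i$, the coefficient of $x_i$ in $[K_{e_i},K_Y]=-e_i\wedge Y$ gives
$[e_i\otimes e_i,K^0_Y]=0$, that is, $K^0_Ye_i\in\R e_i$. In particular $K_{e_i}e_j=0$ for distinct
$i,j\le k$. Let $V=\{e_1,\ldots,e_k\}^\perp$. By the symmetry of $K$, after translating the $x_i$,
there are $\beta_i\in V$ such that
\[
K_Ye_i=\langle\beta_i,Y\rangle e_i,\ \ K_{e_i}e_i=c_ix_ie_i+\beta_i,\ \ K_YZ\in V\ \ (Y,Z\in V).
\]
By \eqref{eqn:G} and Lemma \ref{lem:alg}(2), we may take $V=\Pi_p$ with $N=n+1-k$, and then the
first equation of \eqref{eqn:sys} holds.

\step{3}{Integration of the Gauss formula.}

Define $E_\alpha$ by \eqref{eqn:E}. Then $F=\sum E_\alpha$. Since $K_Yw_\alpha=Y_\alpha w_\alpha-Y$, we
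have $\partial_YE_\alpha=Y_\alpha E_\alpha$, and so $E_\alpha=e^{y_\alpha}\varphi_\alpha(x_1,\ldots,x_k)$.
The $w_\alpha$ are distinct, $\partial_iF\ne0$, and
$\partial_Y\partial_iF=\langle\beta_i,Y\rangle\partial_iF$. Hence exactly one $\varphi_\alpha$
depends on $x_i$, and $\beta_i=w_\alpha$ for this $\alpha$. The Gauss formula for $\partial_i^2F$
now reads
\[
\partial_i^2\varphi_\alpha=c_ix_i\,\partial_i\varphi_\alpha+\varphi_\alpha/p_\alpha.
\]
Differentiating in $x_j$ and using $\partial_i\partial_jF=0$, we get $\partial_j\varphi_\alpha=0$ for
$j\ne i$. So we may relabel to have $\alpha=i$. Then $\varphi_i$ is a linear image of
$\gamma_{a_i}(x_i/\sqrt{p_i})$ with $a_i=p_ic_i$, and the other $\varphi_\alpha$ are constant. Thus
$F=L\circ F_{p,a}$ with $F_{p,a}$ balanced and $L$ linear. Since $F(M)$ spans $\R^{n+1}$, the map $L$ is
invertible.\qed

\section{Bounded Tchebychev vector fields}\label{sect:4}

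Throughout this section $F$ is hyperbolic and extremal, $\Ric\ge0$, and
$\Lambda:=\sup|\nabla u|<\infty$. The positive constants $c$ and $C$ depend only on $n$ and $\Lambda$.

\subsection{Completeness and estimates for the difference tensor}\label{sect:4.1}~

\vskip1mm
The first lemma adapts the gradient estimate of Cheng--Yau for affine spheres \cite{CY86}. The
additional term $\epsilon|\nabla u|^2$ compensates for the lack of a bound on $P$.

\begin{lemma}\label{lem:compl}
If $F$ is Euclidean complete, then $h$ is complete.
\end{lemma}

\begin{proof}
A Euclidean complete, locally strongly convex hypersurface is embedded and bounds a convex set
\cite{Sac60}. Let $\ell$ be the linear function equal to $1$ on the tangent plane at $F(o)$, and put
$f=\ell\circ F$. By \eqref{eqn:GF}, $o$ is a strict local minimum of $f$. By convexity, $f\ge1$ and $f$ is
proper. It suffices to prove $|\nabla f|\le Cf$, since $\log f$ is then a proper Lipschitz function.

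Write $s=|\nabla f|$ and $H=\nabla^2f=K_{\nabla f}+fh$. Then
$\Delta f=\langle\nabla u,\nabla f\rangle+nf$, and the Bochner formula and \eqref{eqn:Ric} give
\[
\tfrac12\Delta s^2=2|H|^2+P(\nabla f,\nabla f)-f\langle\nabla u,\nabla f\rangle-nf^2+s^2.
\]
Fix $L\ge2$, $m=8(n-1)$ and $\epsilon=1/(2\Lambda^2+2)$. Consider a maximum point on $\{f<L\}$ of
\[
\Psi=\log s^2+\epsilon|\nabla u|^2+m\log(L-f).
\]
We claim that $s\le CL$ there. We may assume $s\ge L$, so that $f\le s$ and $|\Delta f|\le Cs$. For
$e=\nabla f/s$ we have $|H|^2-|He|^2\ge|He|^2/(2n-2)-(\Delta f)^2$. Hence
\[
\Delta\log s^2\ge\tfrac1{2(n-1)}|\nabla\log s^2|^2-2|P|-C.
\]
With $g=m/(L-f)$, the equation $\nabla\Psi=0$ gives
$|\nabla\log s^2|^2\ge\frac12g^2s^2-4\epsilon^2\Lambda^2|P|^2$. Together with \eqref{eqn:B} this yields
\[
0\ge\Delta\Psi\ge\bigl(\tfrac1{4(n-1)}-\tfrac1m\bigr)g^2s^2-Cgs+\epsilon|P|^2-2|P|-C.
\]
So $gs\le C$, which proves the claim. Thus $e^\Psi\le CL^{m+2}$ on $\{f<L\}$. Taking $L=2f(q)$ gives
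$s(q)\le Cf(q)$ for every $q$.
\end{proof}

From now on $h$ is complete.

\begin{lemma}\label{lem:Kbd}
The tensor $K$ is bounded.
\end{lemma}

\begin{proof}
Let $a=1+|K|^2$. By \eqref{eqn:G} and \eqref{eqn:Ric},
\[
ca^2-C\le|\Rm|^2\le Ca^2,\ \ |\nabla\Rm|\le Ca^{1/2}|\nabla K|.
\]
Since $u$ is harmonic, $\Delta P=\Rm*P+\nabla\Ric*\nabla u$. Using \eqref{eqn:B}, we obtain
\begin{align*}
\Delta a^2&\ge4a|\nabla K|^2+2c_0a^3-Ca-4a^{3/2}|\nabla P|,\\
\Delta|P|^2&\ge2|\nabla P|^2-Ca|P|^2-Ca^{1/2}|\nabla K||P|
\end{align*}
for some $c_0>0$. Hence $\Theta=a^2+2|P|^2/c_0$ satisfies $\Delta\Theta\ge c_0a^3-Ca(1+|P|^2)$. Put
$\Psi=\log\Theta+\epsilon|\nabla u|^2$ with $\epsilon=1/(8\Lambda^2+8)$. We have
\[
|\nabla\log\Theta|^2\le2|\nabla\Psi|^2+\epsilon|P|^2,\ \ a(1+|P|^2)\le C(1+|P|)\Theta.
\]
Consequently
\[
\Delta\Psi+2|\nabla\Psi|^2\ge c_0a^3/\Theta+\tfrac\epsilon2|P|^2-C\ge ce^{\Psi/2}-C,
\]
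where the last step is seen by distinguishing $a^2\ge\Theta/2$ from $a^2<\Theta/2$. For
$\phi=e^{-\Psi/4}$ this reads $-4\phi\Delta\phi+36|\nabla\phi|^2\ge c-C\phi^2$. By (A), $\inf\phi>0$.
\end{proof}

The use of Li's theorem in the next proof follows Cheeger--Colding--Minicozzi \cite{CCM95}.

\begin{lemma}\label{lem:decay}
As $R\to\infty$, $\fint_{B_R}(|\nabla K|^2+|\Rm|^2)=o(R^{-2})$.
\end{lemma}

\begin{proof}
Let $\phi=\phi_R$ be as in (C), and let all averages be over $B_{2R}$. The function $|\nabla u|^2$ is
bounded and subharmonic. By \eqref{eqn:B} and (B),
\[
2\fint\phi|P|^2\le\fint|\nabla u|^2\Delta\phi=\fint(|\nabla u|^2-\Lambda^2)\Delta\phi=o(R^{-2}).
\]
By volume doubling, $\fint|P|^2=o(R^{-2})$. Multiply the first inequality in \eqref{eqn:B} by $\phi$
and integrate by parts. Using $\dv K=P$, \eqref{eqn:Ric} and Lemma \ref{lem:Kbd}, we get
\begin{align*}
\fint\phi\,(|\nabla K|^2+|\Rm|^2+2S)
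&\le\fint\bigl(\tfrac12(S+|\nabla u|^2)\Delta\phi+\phi|P|^2+C|\nabla\phi||P|\bigr)\\
&\le CR^{-2}\fint S+o(R^{-2}).
\end{align*}
Since $S$ is bounded and nonnegative, this first shows that $\fint S=O(R^{-2})$. Inserting that
bound on the right proves the lemma.
\end{proof}

\subsection{The moving frame along long geodesics}\label{sect:4.2}~

\vskip1mm
Lemma \ref{lem:decay} says that $K$ is almost parallel at large scales. To exclude collapsing and
orbifold limits we use the immersion itself. Define
\[
\mathcal F_q:\R\oplus T_qM\to\R^{n+1},\ \ \mathcal F_q(c,Y)=cF(q)+F_*Y.
\]
Let $\mu(q,q')\in\R^{n+1}$ consist of the logarithms of the singular values of
$\mathcal F_q^{-1}\mathcal F_{q'}$, in decreasing order. This is the vector-valued distance for a Gauss map
into the space of inner products; compare the normalized Hessian map of \cite{SXX26b}. Along a curve
$\sigma$, in a parallel frame, \eqref{eqn:GF} becomes
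\begin{equation}\label{eqn:frame}
\mathcal F'=\mathcal F\,\widehat K_{\sigma'}.
\end{equation}
By Lemma \ref{lem:Kbd}, $\mu$ is therefore Lipschitz on $M\times M$.

\begin{lemma}\label{lem:ode}
Let $D$ be a symmetric matrix. Suppose that $G_j'=G_j(D+E_j(t))$ on $[0,t_j]$, with $G_j(0)=I$ and
$\sup\|E_j\|\to0$. Then the logarithms of the ordered singular values of $G_j(t_j)$, divided by
$t_j$, converge to the ordered eigenvalues of $D$.
\end{lemma}

\begin{proof}
After transposing and taking exterior powers, it suffices to treat the largest singular value for
the equation $\xi'=(D+E_j)\xi$. Let $m$ be the largest eigenvalue of $D$. The upper bound follows from
$(\log|\xi|)'\le m+\|E_j\|$. For the lower bound, start $\xi$ at an eigenvector for $m$, and put
$y=\xi/|\xi|$ and $\rho=\langle Dy,y\rangle$. Then
\[
\rho'=2|(D-\rho)y|^2+2\langle(D-\rho)y,E_jy\rangle.
\]
For small $\eta>0$, the number $m-\eta$ has distance $\eta$ from the spectrum of $D$. If
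$\sup\|E_j\|<\eta$, it follows that $\rho'>0$ whenever $\rho=m-\eta$. Hence $\rho>m-\eta$ throughout,
and $(\log|\xi|)'\ge m-2\eta$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:1.3}}\label{sect:4.3}~

\vskip1mm
On Wang's class $|T|$ is constant. Conversely, suppose that $|T|$ is bounded. By Lemma
\ref{lem:compl} we may assume that $h$ is complete. We pass to subsequences freely. Choose
$R_j\to\infty$ such that $(M,R_j^{-2}h,o)$ converges to a space $(Z,d,z)$, and $\mu/R_j$ converges to a
Lipschitz map $\mu_\infty:Z\times Z\to\R^{n+1}$.

\step{1}{The limiting cubic form.}

Let $I$ be a vector-valued $O(n)$-invariant polynomial on cubic forms which separates the orbits. Then
$|\nabla I(K)|\le C|\nabla K|$. By (B) and Lemma \ref{lem:decay}, there is a cubic form $K^0$ with
$[K^0_x,K^0_y]=-x\wedge y$ such that, for every $L>0$,
\begin{equation}\label{eqn:avg}
\fint_{B_{LR_j}}\bigl(|I(K)-I(K^0)|+R_j|\nabla K|\bigr)\to0.
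\end{equation}
Use Lemma \ref{lem:alg}(2) to identify $\R^n$ with $\Pi_p\subset\R^{n+1}$. The ordered spectrum of
$\widehat K^0_x$ is then the decreasing rearrangement $x^\downarrow$ of $x$.

Consider unit-speed geodesics $\sigma_j:[0,t_j]\to M$, not necessarily minimizing, with
$t_j/R_j\to t$ and $\int_{\sigma_j}|\nabla K|\to0$. Suppose that, in parallel frames, $K\to K^0$ at one
point of $\sigma_j$ and $\sigma_j'\to x$. Then $\widehat K_{\sigma_j'}\to\widehat K^0_x$ uniformly. By
\eqref{eqn:frame} and Lemma \ref{lem:ode},
\begin{equation}\label{eqn:mu}
\mu(\sigma_j(0),\sigma_j(t_j))/R_j\to t\,x^\downarrow.
\end{equation}

\step{2}{For $z_1,z_2\in Z$ there is an $x'\in\Pi_p$ with $|x'|=d(z_1,z_2)$ and
$\mu_\infty(z_1,z_2)=x'^{\downarrow}$.}

A ball of radius $\delta R_j$ contained in $B_{LR_j}$ occupies a fraction of its volume that is bounded
below in terms of $\delta$ and $L$. Apply \eqref{eqn:avg} and the segment inequality, and let
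$\delta\to0$ slowly. We find $q_j\to z_1$ and $q_j'\to z_2$, with $I(K(q_j))\to I(K^0)$, joined by minimizing
geodesics along which $\int|\nabla K|\to0$. Now apply \eqref{eqn:mu}.

\step{3}{Almost every direction gives a line.}

Let $x\in\Pi_p$ be a unit vector which lies in no $\Pi_{p'}$, where $p'\ne p$ is a permutation of $p$.
Almost every unit vector has this property. Let $\sigma_v$ denote the geodesic with initial vector $v$.
The Liouville measure is invariant under the geodesic flow, so \eqref{eqn:avg} shows that, for every $L$,
the mean of
\[
\int_{-LR_j}^{LR_j}|\nabla K|(\sigma_v(t))\,dt
\]
over the unit tangent bundle of $B_{R_j}$ tends to zero. For fixed $\delta>0$, consider the unit vectors
over $B_{\delta R_j}$ that admit a frame with $|K-K^0|+|v-x|<\delta$. By \eqref{eqn:avg} they make up a
fraction of that bundle which stays bounded below. Letting $\delta\to0$ and $L\to\infty$ slowly, and using
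\eqref{eqn:mu}, we obtain a limit curve $\sigma:\R\to Z$ with
\[
\sigma(0)=z,\ \ \mu_\infty(\sigma(s),\sigma(t))=(t-s)x^\downarrow\ \ (s<t).
\]
By Step 2, some permutation $x'$ of $(t-s)x$ lies in $\Pi_p$ and has $|x'|=d(\sigma(s),\sigma(t))$.
By the choice of $x$, this permutation fixes $p$. It therefore preserves the norm, so $|x'|=t-s$.
Thus $\sigma$ is a line.

\step{4}{Conclusion.}

Write $Z=\R^m\times Z'$ as in (D). Every line through $z$ lies in the slice $\R^m$ through $z$. The image
of this slice under the Lipschitz map $\mu_\infty(z,\cdot)$ thus contains $x^\downarrow$ for almost
every $x\in\Pi_p$, so it has positive $n$-dimensional measure. Hence $m=n$ and $Z=\R^n$. By (D), $h$ is
flat. By Theorem \ref{thm:1.1}, $F$ is equivalent to some $F_{p,a}$, and by \eqref{eqn:inv} the
boundedness of $T$ forces $k=0$.\qed

\section{Asymptotically conical centroaffine metrics}\label{sect:5}

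\subsection{Compactness and polynomial growth}\label{sect:5.1}~

\vskip1mm
Let $F$ be as in Theorem \ref{thm:1.2}, and put $\Lambda(R)=\max_{\bar B_R}|\nabla u|$. By Theorem
\ref{thm:1.3} we may assume that $\Lambda(R)\to\infty$. By \eqref{eqn:AC} and \cite{CGT82}, the injectivity
radius is at least $cr$ outside a compact set.

For $\rho,\tau>0$, the \emph{$(\rho,\tau)$-rescaling} consists of the metric $\rho^{-2}h$, the function
$u/(\rho\tau)$ up to a constant, and the cubic form $A$ whose components in orthonormal frames are those
of $K/\tau$. The Codazzi equation, the relation $\tr A=\nabla u$ and the harmonicity of $u$ are preserved.

Consider a sequence of rescalings on a region where the curvature, the inverse injectivity radius and $A$ are
locally uniformly bounded. In harmonic coordinates the metrics are bounded in $W^{2,q}$ for all $q<\infty$
\cite{And90}. Schauder estimates bound $u$ in $C^{3,\alpha}$, and the equation
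$\Delta A=\nabla^3u+\Rm*A$ bounds $A$ in $W^{2,q}$. So along a subsequence the metric, $du$ and $A$ converge
locally in $C^{1,\alpha}$ and weakly in $W^{2,q}$. The curvature of $h$ is bounded. Hence, if $\tau\to\infty$,
\eqref{eqn:G} and \eqref{eqn:Ric} show that a bound for $\nabla u$ implies one for $A$, and that in the limit
\begin{equation}\label{eqn:lim}
A\text{ is commuting},\ \ \nabla A\text{ is symmetric},\ \ \tr A=\nabla u,\ \ \Delta u=0,\ \ |A|=|\nabla u|.
\end{equation}

\begin{lemma}\label{lem:doub}
There is an integer $m$ such that $\Lambda(2R)\le2^m\Lambda(R)$ for all large $R$.
\end{lemma}

\begin{proof}
Otherwise there are $R_m\ge m$ with $\Lambda(R_m/2)>2^m\Lambda(R_m/4)$. Let $q_m$ maximize
$(R_m-r)^m|\nabla u|$ on $\bar B_{R_m}$. The maximum exceeds $R_m^m\Lambda(R_m/4)$. Hence
$r(q_m)>R_m/4$ and $\tau_m:=|\nabla u(q_m)|\to\infty$.

Put $\rho_m=(R_m-r(q_m))/m\le R_m/m$, and take the $(\rho_m,\tau_m)$-rescalings based at $q_m$. The metrics
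converge to Euclidean $\R^n$. By maximality, the rescaled $|\nabla u|$ is at most $(1-t/m)^{-m}$ at
distance $t<m$ from $q_m$. It is at most $(1+t/m)^{-m}$ at distance $t$ along a minimizing geodesic
from $q_m$ to $o$. We thus obtain a solution of \eqref{eqn:lim} on $\R^n$ with $|\nabla u(0)|=1$ and
$|\nabla u|\le e^{-t}$ along a ray from $0$. Writing $A=\nabla^3\Phi$ and applying Lemma \ref{lem:liou}, we
see that $u$ is a polynomial. But a polynomial that tends to zero along a ray vanishes on that ray.
This contradicts $|\nabla u(0)|=1$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:1.2}}\label{sect:5.2}~

\vskip1mm
Every tangent cone at infinity is a metric cone $C(Y)$ over a connected space \cite{CC96}. By Section
\ref{sect:5.1}, the convergence is $C^{1,\alpha}$ away from the vertex, $Y$ is a closed manifold, and the
cone has a weak curvature tensor with $|\Rm|\le Cr^{-2}$. We fix one such cone and work on the complement of
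its vertex. The field $X=r\nabla r$ generates the dilations and satisfies $\nabla X=\mathrm{id}$.

A tensor $\omega$ is \emph{homogeneous of degree $\kappa$} if $\nabla_X\omega=\kappa\omega$. Dilations
preserve $\nabla$. So $\nabla$ lowers the degree by one, and $\dv\nabla_X=(X+1)\dv$ on one-forms.

\step{1}{A solution of \eqref{eqn:lim} with homogeneous $u$.}

Take the $(R_j,\Lambda(R_j))$-rescalings. By Lemma \ref{lem:doub} they subconverge to a solution of
\eqref{eqn:lim} with $|\nabla u|\le C(1+r)^m$. The limit $u$ is not constant, because the subharmonic
function $|\nabla u|^2$ attains its maximum over $\bar B_{R_j}$ on the boundary. Expand $u$ in
eigenfunctions of $Y$. The bounds at $0$ and at $\infty$ show that it is a finite sum of homogeneous harmonic
functions of nonnegative degrees. Let $\kappa>0$ be the largest degree that occurs. Rescale once more by
dilations of the cone, with factors tending to infinity. The same estimates give a solution of \eqref{eqn:lim}
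in which $u\not\equiv0$ is homogeneous of degree $\kappa$. In particular $|A|\le Cr^{\kappa-1}$.

\step{2}{The form $A$ is homogeneous.}

Put $v=A(X,X,X)$, $\omega=A(X,X,\cdot)$ and $B=A(X,\cdot,\cdot)$. The symmetry of $\nabla A$ gives
\begin{equation}\label{eqn:chain}
dv=(\nabla_X+1)\omega,\ \ \nabla\omega=(\nabla_X+1)B,\ \ \nabla B=(\nabla_X+1)A.
\end{equation}
Since $\tr B=Xu=\kappa u$, we get $\dv\omega=\kappa(\kappa+1)u$ and
$\Delta v=\kappa(\kappa+1)(\kappa+2)u$. Also $\Delta(r^2u)=(2n+4\kappa)u$. So $v$ differs from a multiple of
$r^2u$ by a harmonic function that is $O(r^{\kappa+2})$ both at $0$ and at $\infty$. By separation of variables,
$v$ is homogeneous of degree $\kappa+2$.

The tensor $\omega-dv/(\kappa+2)$ is annihilated by $\nabla_X+1$, so its norm on each ray is a multiple of
$1/r$. This norm is $o(1/r)$ at the vertex, so the tensor vanishes. The other two equations in
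\eqref{eqn:chain} give, in the same way, $B=\nabla\omega/(\kappa+1)$ and $A=\nabla B/\kappa$. Hence
$\nabla_XA=(\kappa-1)A$.

\step{3}{The cone is flat.}

By Lemma \ref{lem:par}, the principal vectors form a manifold $\mathcal P$ which projects to the cone by a local
isometry. It carries the tautological parallel field $e$ and the functions $x$ and $\lambda$. Start an integral
curve of $e$ at a point with $x_0>0$. By \eqref{eqn:par}, along this curve
\[
x=x_0+t,\ \ r^2=r_0^2+2x_0t+t^2,\ \ \lambda=\lambda_0(x/x_0)^{\kappa-1}.
\]
On a bounded time interval $r$ stays in a compact subset of $(0,\infty)$ and $\lambda$ stays away from zero.
So the curve remains in a compact subset of $\mathcal P$, and it exists for all $t\ge0$. The time-$t$ flow is a local
isometry from $\{x>0\}$ into $\{r\ge t\}$, where $|\Rm|\le Ct^{-2}$. Letting $t\to\infty$, we get $\Rm=0$
almost everywhere on $\{x>0\}$.

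The map $e\mapsto-e$ interchanges $\{x>0\}$ and $\{x<0\}$, and $\{x=0\}$ is a hypersurface. The projection of
$\mathcal P$ is the set $\{A\ne0\}$, which contains $\{u\ne0\}$ since $Xu=\kappa u$. The zero set of a nontrivial
harmonic function for a Lipschitz metric has measure zero \cite{HS89}. Thus the cone is flat, and $Y$ is a
spherical space form.

\step{4}{The cone is Euclidean.}

Let $b^{2-n}$ be the Green's function of $M$ with pole $o$. By \cite{CM97} it can be normalized so that
$b/r\to1$ at infinity. By elliptic estimates, $b/R_j$ converges to $r$ in $C^1$ away from the vertex of
any tangent cone. Hence $b$ has no critical points outside a compact set, and its large level sets are
diffeomorphic to $Y$. So the end of $M$ is diffeomorphic to $Y\times[0,\infty)$. By Lemma \ref{lem:top} and $n\ge3$,
$M$ is simply connected at infinity. Therefore $Y$ is the unit sphere and $C(Y)=\R^n$. By (D), $h$ is flat, and Theorem
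\ref{thm:1.1} applies.\qed

\subsection{Completion of the proof of Corollary \ref{cor:1.1}}\label{sect:5.3}~

\vskip1mm
Every balanced $F_{p,a}$ satisfies the hypotheses of Theorem \ref{thm:1.2}. By Proposition \ref{pro:model}, it
lies in Wang's class exactly when $k=0$, and the case $k=1$ is impossible. For $k\ge2$ there are $n-k$ free
parameters in $p$ and $k-1$ in $a$. They are invariants up to order, and $|T|$ grows linearly by \eqref{eqn:inv}.
For $n=3$ we have $k=N=2$, which gives the displayed family. In arc length, the two curves composed in
\cite[Example 1.2]{XSX26} satisfy the equations of $\gamma_1$ and $\gamma_{-1}$, and they are composed with equal
weights. Hence $F_3$ has $(p,c)=(\frac12,2)$.\qed

\end{document}
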